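\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\sech{\mathop{\rm sech}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\tO{\widetilde O}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{From two-hump bound states to all gap solitons near a band edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gap solitons of the one-dimensional nonlinear Schr\"odinger equation with a sinusoidal potential are classified near a band edge from which solitons bifurcate. With no assumption on amplitude or shape, every gap soliton is proved to be a chain of Bloch-wave packets. The solitons correspond one-to-one to equilibria of a Toda chain in an exponentially weak pinning potential, up to remainders that are controlled uniformly in the number of humps. This gives sharp existence thresholds for bound states with any number of humps, and shows that only the on-site and off-site families reach the edge. If $\kappa$ is the decay rate of the tails, the least distance between humps is $\pi\kappa^{-2}-5\kappa^{-1}\ln(1/\kappa)+O(\kappa^{-1})$; for two-hump states the 5 is replaced by 4. The results hold at the lowest edge for every potential depth, and at all edges for all but countably many depths.
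\end{abstract}

\section{Introduction}

Light in photonic lattices and Bose--Einstein condensates in optical lattices can form localized states, called gap solitons, at frequencies for which the lattice transmits no linear waves (see Yang 2010; Pelinovsky 2011 for reviews). These states come in many shapes, and a basic problem is to list all those that exist at a given frequency.

Near the edge of a Bloch band in one dimension, the simplest gap solitons are broad wave packets, pinned to the lattice by an exponentially weak force (Pelinovsky {\it et al.} 2004; Hwang {\it et al.} 2011). Akylas {\it et al.} (2012) balanced this force against the interaction of two packets. They found families of two-hump bound states with three branches, which appear at a small but finite distance from the edge. Similar results for nonlinear lattices are given by Hwang {\it et al.} (2012). The analysis is formal and rests on a numerically computed constant. Akylas {\it et al.} left open the case of three or more humps. They also asked about other families that stop short of the edge, such as truncated Bloch waves (Wang {\it et al.} 2009).

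The available rigorous methods do not settle these questions. Variational gluing gives multi-hump solutions under a finiteness hypothesis, for separations that are large but unspecified (Coti Zelati \& Rabinowitz 1991; Alama \& Li 1992). For defocusing nonlinearity, Alfimov \& Avramenko (2013) coded all bounded solutions under numerically checked hypotheses, but this coding does not apply near the edges where solitons bifurcate (Alfimov {\it et al.} 2017). The theory of exponentially small separatrix splitting (Baldom\'a {\it et al.} 2012) describes a single hump, in terms of a constant that must separately be shown not to vanish.

In this article, we prove that all gap solitons near such an edge are governed by one system of force-balance equations (Theorem~\ref{t:chain}). We then decide which arrangements of humps occur (Theorem~\ref{t:code}), find how closely the humps can be packed (Theorem~\ref{t:pack}), and show that no multi-hump branch reaches the edge (Corollary~\ref{c:end}). The two bifurcation points of Akylas {\it et al.} are recovered as a special case. The only hypothesis is that a pinning constant is nonzero. Theorem~\ref{t:theta} proves this at the lowest edge for every depth of the potential, and at each other edge outside a discrete set of depths.

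\section{Preliminaries}

Stationary waves $\psi(x)\e^{-i\mu t}$ of the nonlinear Schr\"odinger equation with a sinusoidal potential satisfy
\begin{equation}\label{ode}
\mathcal N(\psi)\equiv\psi''+(\mu-V)\psi+\sigma\psi^3=0,\qquad V=V_0\sin^2x,
\end{equation}
where $V_0>0$ and $\sigma=\pm1$. A \emph{gap soliton} is any real solution $\psi\not\equiv0$ that tends to zero as $x\to\pm\infty$, with $\mu$ in a gap. We write $\av f$ for the mean over a period and $\{f,g\}=fg'-f'g$ for the Wronskian.

Let $\mu_0$ be a band edge with real Bloch mode $p$, so that $p(x+\pi)=\tau p(x)$ and $p(-x)=\nu p(x)$ with $\tau,\nu=\pm1$. Let $\mathcal A$ be the space of functions $f=\sum c_m\e^{imx}$ with $f(x+\pi)=\tau f(x)$ and $\|f\|=\sum|c_m|\e^{3|m|}<\infty$. It is closed under triple products. All gaps of the Mathieu equation are open (Magnus \& Winkler 1966). Hence $H(k)=-(\partial_x+ik)^2+V$ has on $\mathcal A$, for small $k$, a simple eigenvalue
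\[
E(k)=\mu_0+Dk^2+O(k^4),\qquad D\ne0,
\]
even and analytic in $k$. Its eigenfunction is $p+ikp_1+O(k^2)$, where $p_1$ is real and has parity opposite to $p$. The function $g=xp+p_1$ is a second solution of the linear equation at $\mu_0$. A Bloch wave $\phi$ carries the current $\Im(\bar\phi\phi')=\frac12E'(k)\av{|\phi|^2}$, so $w\equiv\{p,g\}=D\av{p^2}$. We assume $\sigma D>0$, the condition for solitons to bifurcate from $\mu_0$, and scale $p$ so that
\begin{equation}\label{norm}
w=D\av{p^2}=\tfrac12\sigma\av{p^4}.
\end{equation}

The gap next to $\mu_0$ is parametrized by $\mu=E(i\kappa)$ with $\kappa>0$ small. The linear equation then has real solutions $\phi_\pm=\e^{\pm\kappa x}p_\pm(x)$, where $p_\pm=p\pm\kappa p_1+O(\kappa^2)$ and $p_-(x)=\nu p_+(-x)$. Their Wronskian is $w_\kappa=\{\phi_-,\phi_+\}=2\kappa w+O(\kappa^2)$.

For real $0<|k|\le\frac32$, $\mu_0$ is not an eigenvalue of $H(k)$. Splitting off the eigenprojection near $k=0$ gives, on $\mathcal A$,
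\begin{equation}\label{G}
G_\kappa(k)\equiv\sigma(k^2+\kappa^2)(H(k)-\mu)^{-1}=G^0+kG^1+O(k^2+\kappa^2)\qquad(|k|\le\tfrac32),
\end{equation}
with $G^0f=2p\av{pf}/\av{p^4}$ and $G^1f=2i(p_1\av{pf}-p\av{p_1f})/\av{p^4}$. Thus $\Pi f=\frac12G^0(p^2f)$ is a projection onto the multiples of $p$, and by parity
\begin{equation}\label{id}
\Pi p=p,\qquad \Pi p_1=0,\qquad G^1p^3=2ip_1.
\end{equation}

In this notation, the matching condition of Akylas {\it et al.} (2012) for humps at $\xi_1<\xi_2$ reads
\begin{equation}\label{ahy}
\sin2\xi_1=-\sin2\xi_2=\pm\Delta^{-1}\e^{-\kappa(\xi_2-\xi_1)},\qquad \Delta\sim\Theta\kappa^{-4}\e^{-\pi/\kappa}.
\end{equation}
Our $\kappa$ and $\Theta$ correspond to their $\epsilon/\beta$ and $2\pi C/(a\beta)$. We shall not assume \eqref{ahy}.

Several ideas below come from earlier work. Exponential asymptotics in the wavenumber domain follows Yang \& Akylas (1997) and Hwang {\it et al.} (2011). Jenkinson \& Weinstein (2016) used weighted Fourier norms to bound the pinning of discrete solitons from above. Gelfreich \& Sauzin (2001) used positivity to show that a Stokes constant is nonzero. Our gluing is a form of the method of Lin (1990), and Toda chains are familiar formal models of soliton trains (Gerdjikov {\it et al.} 2005). The use of invariant curves near a split separatrix follows Lazutkin (1990) and Treschev (1998).

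Throughout, we put
\[
Q=\sech,\qquad \rho=\e^{-\pi/\kappa},\qquad \ell=\pi/(2\kappa^2),
\]
so that $\e^{-\kappa\ell}=\rho^{1/2}$. The symbol $\tO(y)$ means $O(\kappa^{-n}y)$ for some fixed $n$. Unless stated otherwise, constants depend only on $V_0$ and the edge. In particular, they do not depend on the number of humps.

\section{The pinning constant}

\subsection{Definition}

Consider functions $b:[0,\frac32]\to\mathcal A$, extended by zero to all real $k$. Write $b^{*3}=b*b*b$ for convolution in $k$. The pinning constant is defined through the Volterra equation
\begin{equation}\label{volt}
b(k)=k^{-2}G_0(k)\,b^{*3}(k),\qquad 0<k\le\tfrac32.
\end{equation}

\begin{lemma}\label{l:volt}
Equation \eqref{volt} has exactly one solution of the form $b=p+ikp_1+O(k^2)$. Successive approximations started from any function of this form converge to it.
\end{lemma}

\begin{proof}
Use the equivalent norm $|f|_*=\max(\|\Pi f\|,\|f-\Pi f\|)$, in which $\Pi$ has norm one. Put $b=p+ikp_1+v$, and regard \eqref{volt} as a fixed-point problem for $v$ in the ball
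\[
\sup_k k^{-3/2}\e^{-Lk}|v(k)|_*\le\delta .
\]
By \eqref{id}, the image of $v=0$ is $O(k^2)$ and so has norm $O(L^{-1/2})$. The derivative of the map is $y\mapsto3k^{-2}G_0(k)\,b*b*y$. Its main part,
\begin{equation}\label{main}
y\mapsto6k^{-2}\int_0^k(k-k')\,\Pi y(k')\,\d k',
\end{equation}
has norm at most $6/(\frac52\cdot\frac72)=\frac{24}{35}$. The rest has norm $O(L^{-1}+\delta)$, because $G_0(k)-G^0=O(k)$ and $\|b-p\|\le C(L^{-1}+\delta)\e^{Lk}$.

For small $\delta$ and all large $L$, the map is therefore a contraction of the ball, and its fixed point has norm $O(L^{-1/2})$. Taking $L=1/k$ gives $v=O(k^2)$. Conversely, any $v=O(k^2)$ lies in the ball when $L$ is large.
\end{proof}

We now set
\begin{equation}\label{theta}
\Theta=\frac{\pi}{\av{p^4}}\int_0^{1/2}k\,\av{\e^{2ix}\,b(k)\,b^{*3}(2-k)}\,\d k .
\end{equation}
By uniqueness, $\overline{b(x,k)}=\nu b(-x,k)$, so $\Theta$ is real. The formula does not require $b$ near the resonance at $k=2$, and this makes its sign accessible.

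\subsection{Non-vanishing}

\begin{theorem}\label{t:theta}
At the lowest band edge, $\Theta>0$ for every $V_0>0$. At any other edge, $\Theta$ is real-analytic in $V_0>0$ and positive for large $V_0$, so its zeros form a bounded discrete subset of $(0,\infty)$.
\end{theorem}

\begin{proof}
At the lowest edge, $\sigma=\tau=1$. In the basis $\e^{2imx}$, the matrix of $H(k)-\mu_0$ is tridiagonal with off-diagonal entries $-V_0/4$, and it is positive definite for $0<k\le\frac32$. Hence all entries of its inverse are positive. By the Perron--Frobenius theorem, $p$ may be taken to have positive Fourier coefficients.

Iterating \eqref{volt} from $\frac12G_0(k)p^3$ shows that $b(k)$ has nonnegative Fourier coefficients. Its mean is positive on some interval $(0,k_1)$. By \eqref{volt}, all its coefficients are then positive for $k<3k_1$, and by repetition for all $k\le\frac32$. Thus $\Theta>0$.

At any edge, the data in \eqref{volt} are holomorphic in $V_0$ near each positive value, and the contraction is locally uniform. So $\Theta$ is analytic. It remains to let $h=V_0^{-1/4}\to0$. In the rest of this proof, constants are independent of $h$.

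On the cell $|x|\le\pi/2$, let $\tilde p=p/\max|p|$ and $\tilde g=g/\max|p|$. It is classical that $h^2\mu_0$ tends to an odd integer and that $\tilde p(hy)$ tends locally to the corresponding Hermite function (Meixner \& Sch\"afke 1954). For a fixed large $y_0$ we have $V-\mu_0\ge h^{-2}$ on $[hy_0,\pi/2]$, so comparison gives $|\tilde p|\le C\e^{-|x|/h}$. Hence $\int|\tilde p|$ and $\int\tilde p^4$ are both of exact order $h$, while $\tilde p$ and $\tilde p'$ are $O(\e^{-c/h})$ at $\pi/2$.

A multiple of $\tilde g(hy)$ tends to the solution of Weber's equation with the opposite parity, which grows at infinity. Increasing $y_0$ if necessary, we see that $|\tilde g|$ and $|\tilde g'|$ increase on $[hy_0,\pi/2]$, and
\[
\max|\tilde g|\le C\min\big(|\tilde g(\pi/2)|,|\tilde g'(\pi/2)|\big).
\]
By parity, at $x=\pi/2$ either $g=\frac\pi2p$ or $g'=\frac\pi2p'$. Therefore $\tilde g=O(\e^{-c/h})$ on the cell.

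The operator $\e^{ikx}(H(k)-\mu_0)^{-1}\e^{-ikx}$ has on the cell the kernel
\[
\frac{\pi\,p(x)p(y)}{4w\sin^2(\pi k/2)}+\frac{i\cot(\pi k/2)-\sgn(x-y)}{2w}\,\big[g(x)p(y)-p(x)g(y)\big],
\]
as one checks from the jump at $x=y$ and $g(x+\pi)=\tau(g(x)+\pi p(x))$. So $B=\e^{ikx}b/\max|p|$ solves an equation of the form \eqref{volt} in $C[-\pi/2,\pi/2]$, with $\tilde p,\tilde g$ in place of $p,p_1$. The operator in that equation is
\[
\theta(k)\tilde G^0+k\tilde G^1+O(k^2\e^{-c/h}),\qquad
\theta(k)=\frac{(\pi k/2)^2}{\sin^2(\pi k/2)},\qquad
\tilde G^0f=\frac{2\tilde p\int\tilde pf}{\int\tilde p^4}.
\]
Here $\tilde G^0=O(1)$, $\tilde G^1=O(\e^{-c/h})$, and \eqref{id} still holds.

The contraction of Lemma~\ref{l:volt} is thus uniform in $h$. It differs by $O(\e^{-c/h})$ from the one with operator $\theta(k)\tilde G^0$ and $p_1=0$. The latter has the solution $\zeta(k)\tilde p$, where $\zeta=2k^{-2}\theta\,\zeta^{*3}$ and $\zeta=1+O(k^2)$. Since $\theta\ge1$, iteration from $1$ gives $\zeta\ge1$ on $[0,\frac32]$. Consequently $B=\zeta\tilde p+O(\e^{-c/h})$, and
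\[
\Theta\to\pi\int_0^{1/2}k\,\zeta(k)\,\zeta^{*3}(2-k)\,\d k>0.\qedhere
\]
\end{proof}

From now on we assume that $\Theta\ne0$ and that $\kappa$ is sufficiently small.

\section{Nonlocal wave packets}

\subsection{Construction}

We next construct a wave packet that can be centred at any point $\xi$, at the price of an exponentially small residual. It is obtained by discarding the envelope wavenumbers $|k|>\frac32$. Let $\chi$ be the indicator function of $|\kappa K|\le\frac32$, and put
\[
\Phi_\xi(x)=\kappa U(x,\kappa(x-\xi)),\qquad U(x,X)=\int u(x,K)\e^{iKX}\d K,
\]
where $u$ solves
\begin{equation}\label{trunc}
u=\mathcal F(u)\equiv\frac{\chi\,G_\kappa(\kappa K)}{1+K^2}\,u^{*3}.
\end{equation}
We impose the symmetries $u(x,-K)=\overline{u(x,K)}=\nu u(-x,K)$, which $\mathcal F$ preserves. The transform of $Q$ is $q=\frac12\sech(\pi K/2)$, and
\[
q*q=\frac{K}{2\sinh(\pi K/2)}\le(1+|K|)\e^{-\pi|K|/2},\qquad q^{*3}=\tfrac12(1+K^2)q .
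\]

\begin{lemma}\label{l:packet}
Let $u_0=q(K)(p+i\kappa Kp_1)$. Equation \eqref{trunc} has a symmetric solution with
\begin{equation}\label{ubound}
\|u(K)-u_0(K)\|\le C\kappa^{3/2}(1+|K|)^{3/2}\e^{-\pi|K|/2}.
\end{equation}
The functions $b_\kappa(k)=\e^{\pi k/(2\kappa)}u(k/\kappa)$ are uniformly bounded, and tend to $b(k)$ for $k\ne0$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Let $e_\alpha=(1+|K|)^\alpha\e^{-(\pi/2-L\kappa)|K|}$, where $L$ is large and $L\kappa\le\frac12$. Splitting convolution integrals at $0$ and $K$ gives, for $\alpha,\alpha'\ge0$,
\begin{equation}\label{conv}
e_\alpha*e_{\alpha'}\le Ce_{\alpha+\alpha'+1},\qquad q*e_\alpha\le C(L\kappa)^{-1}e_\alpha,
\end{equation}
with $C$ independent of $L$. We measure $v=u-u_0$ by $\sup_K\|v\|/(\kappa^{3/2}e_{3/2})$.

Let $\mathcal Tv=6(1+K^2)^{-1}q*q*\Pi v$. We claim that $I-\mathcal T$ has a uniformly bounded inverse on symmetric functions. It is the identity on the kernel of $\Pi$, so it suffices to take $v=f(K)p$ with $f$ even. On even $L^2$ functions, $\mathcal T$ is compact. Moreover $I-\mathcal T$ is injective, because the kernel of $\partial_X^2-1+6Q^2$ is spanned by the odd function $Q'$. This bounds the solution in $L^2$, and then in $L^\infty$. Next, as in \eqref{main},
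\[
6(1+K^2)^{-1}q*q*e_{3/2}\le\big(\tfrac{24}{35}+o(1)\big)e_{3/2}\qquad(|K|\to\infty),
\]
uniformly in $L\kappa$. For a fixed large $K_0$, the restriction of $\mathcal T$ to $|K|>K_0$ is therefore a contraction, both in $L^\infty$ and in the weighted norm. The part of $f$ in $|K|\le K_0$ contributes a source bounded in both norms. This proves the claim.

By \eqref{G} and \eqref{id},
\[
\|\mathcal F(u_0)-u_0\|\le C\kappa^2(1+|K|)^2\e^{-\pi|K|/2},
\]
which has weighted norm $O(L^{-1/2})$. Also
\[
(\mathcal F'(u)-\mathcal T)y=\frac{3}{1+K^2}\Big[(\chi G_\kappa-G^0)\,p^2q*q*y+\chi G_\kappa\,(u*u-p^2q*q)*y\Big].
\]
The first term has norm $O(L^{-1})$, by \eqref{conv} and $\|\chi G_\kappa-G^0\|\le C\kappa(1+|K|)$. For $v$ in the ball of radius $\delta$, we have $\|u-pq\|\le CL^{-1}e_0+\delta\kappa^{3/2}e_{3/2}$. Since $\kappa(1+|K|)\le2$ on the support of $\chi$, the second term has norm $O(L^{-1}+\delta)$. Fix $\delta$ small and then $L$ large. The map
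\[
v\mapsto(I-\mathcal T)^{-1}\big(\mathcal F(u_0+v)-u_0-\mathcal Tv\big)
\]
is a contraction of the ball. This gives \eqref{ubound} on the support of $\chi$. Elsewhere $u=0$, and \eqref{ubound} is immediate.

By \eqref{ubound}, $b_\kappa$ is bounded and tends to zero for $k<0$. It satisfies $b_\kappa=(k^2+\kappa^2)^{-1}G_\kappa(k)b_\kappa^{*3}$ for $|k|\le\frac32$. Along any sequence $\kappa\to0$, let $d(k)=\limsup|b_\kappa(k)-b(k)|_*$. Then $d\le Ck^{3/2}$ for $k>0$. Subtracting \eqref{volt} and applying Fatou's lemma gives
\[
d(k)\le(6+Ck)k^{-2}\int_0^k(k-k')d(k')\,\d k'.
\]
The operator on the right is a contraction in the norm of Lemma~\ref{l:volt}, so $d=0$.
\end{proof}

In particular, for $|\Im x|\le3$ and $|\Im X|\le1$,
\begin{equation}\label{U}
U(x,X)=p(x)Q(X)+\kappa p_1(x)Q'(X)+O(\kappa^{3/2}).
\end{equation}

\subsection{Tails and pinning force}

Let $r_\xi=\mathcal N(\Phi_\xi)$ be the residual, and let $Y_\xi=\partial_\xi\Phi_\xi$.

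\begin{lemma}\label{l:tails}
There are real numbers $\gamma=2+o(1)$ and $\Omega=4\sigma\av{p^4}(\Theta+o(1))\rho$, independent of $\xi$, such that for $|\Im x|,|\Im\xi|\le2$,
\begin{gather}
r_\xi=\tO(\rho^{3/4}),\qquad \Phi_\xi=\tO(\e^{-\kappa|x-\xi|}+\rho^{3/4}),\label{decay}\\
\Phi_\xi=\kappa\e^{\mp\kappa(x-\xi)}\big[\gamma p_\mp(x)+O(\rho^{1/16})\big]+\tO(\rho^{3/4})\quad\text{if }\pm\Re(x-\xi)\ge\ell/2.\label{tail}
\end{gather}
For $|\Im\xi|\le1$,
\begin{equation}\label{force}
\int_{\xi-\ell}^{\xi+\ell}Y_\xi r_\xi\,\d x=-\Omega\sin2\xi+\tO(\rho^{5/4}).
\end{equation}
\end{lemma}

By Cauchy's estimates, \eqref{decay} and \eqref{tail} may be differentiated in $x$ and $\xi$ on slightly smaller domains.

\begin{proof}
By \eqref{trunc},
\begin{equation}\label{r}
r_\xi(x)=\sigma\int_{|k|>3/2}\e^{-\pi k/(2\kappa)}\,b_\kappa^{*3}(x,k)\,\e^{ik(x-\xi)}\d k .
\end{equation}
By symmetry, the amplitude in this integral is $O(\rho^{|k|/2})$ for both signs of $k$. So $r_\xi$ and $\partial_\xi r_\xi$ are $\tO(\rho^{3/4})$, uniformly and, by Plancherel's theorem, in $L^2$ on horizontal lines. In the wider strip $|\Im\xi|\le1/(10\kappa)+3$ we still have $r_\xi=\tO(\rho^{7/10})$.

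On each horizontal line, $\Phi_\xi=\mathcal G(\sigma\Phi_\xi^3-r_\xi)$. Here $\mathcal G$ has kernel $\phi_-(x_>)\phi_+(x_<)/w_\kappa$, and $x_<,x_>$ are the left and right members of the pair of arguments. As a function of $X=\kappa\Re(x-\xi)$, the modulus $f=|\Phi_\xi|/\kappa$ thus satisfies
\[
f\le C\e^{-|\cdot|}*f^3+\eta,
\]
where $\eta>0$ is any bound for $C\kappa^{-3}\sup|r_\xi|$. By \eqref{U}, $f^3\le C\e^{-3|X|}+C\kappa^2f$. Absorbing the last term gives $f\le C(\e^{-|X|/2}+\eta)$. A second substitution gives $f\le C(\e^{-|X|}+\eta)$. This proves \eqref{decay}, and also
\begin{equation}\label{Udecay}
|U(x,X)|\le C\e^{-|\Re X|}\qquad(|\Im x|\le3,\ |\Re X|\le\kappa\ell,\ |\Im X|\le\tfrac1{10}).
\end{equation}

For $\Re(x-\xi)\ge\ell/2$, the same representation yields $\Phi_\xi=\kappa\gamma(\xi)\e^{-\kappa(x-\xi)}p_-+\tO(\rho^{3/4})$, with
\[
\gamma(\xi)=\frac{\sigma\kappa}{w_\kappa}\int_{-\kappa\ell}^{\kappa\ell}\e^X\,(p_+U^3)(\xi+X/\kappa,X)\,\d X .
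\]
Expand $p_+U^3$ in the harmonics $\e^{2imx}$ of its first argument. The mean contributes a constant $\gamma$, which tends to $\int\e^XQ^3\d X=2$ by \eqref{norm}. For $m\ne0$, move the path to $\Im X=\frac1{10}\sgn m$. By \eqref{Udecay}, these terms sum to $O(\e^{-1/(5\kappa)})=O(\rho^{1/16})$. The left tail follows from $\Phi_{-\xi}(-x)=\nu\Phi_\xi(x)$.

Finally, $Y_\xi=\mathcal G(3\sigma\Phi_\xi^2Y_\xi-\partial_\xi r_\xi)$ is the sum of a term $\tO(\e^{-\kappa|x-\xi|})$ and a term with $L^2$ norm $\tO(\rho^{3/4})$. The integral in \eqref{force} may therefore be extended to the whole line with error $\tO(\rho^{5/4})$.

The extended integral is holomorphic and $\pi$-periodic in $\xi$. Write $Y_\xi r_\xi=\int F(x,k)\e^{ik(x-\xi)}\d k$. By Fubini's theorem, the coefficient of $\e^{-2im\xi}$ is $2\pi\av{\e^{2imx}F(x,2m)}$. It vanishes for $m=0$, because the transforms of $Y_\xi$ and $r_\xi$ have disjoint symmetric supports. The finitely many terms with $|m|\ge2$ are $O(\rho^2)$. For $m=1$, \eqref{r} gives $-2\pi i\sigma\rho Z_\kappa$, where
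\[
Z_\kappa=\int_{-3/2}^{1/2}k\,\av{\e^{2ix}b_\kappa(k)\,b_\kappa^{*3}(2-k)}\,\d k .
\]
This number is real by symmetry, and it tends to $\av{p^4}\Theta/\pi$ by Lemma~\ref{l:packet}. Thus \eqref{force} holds with $\Omega=4\pi\sigma\rho Z_\kappa$.
\end{proof}

The strength of pinning relative to the interaction of tails is measured by
\begin{equation}\label{Delta}
\Delta\equiv\frac{\Omega}{\gamma^2\kappa^3w_\kappa}=(\Theta+o(1))\,\kappa^{-4}\e^{-\pi/\kappa}.
\end{equation}

\section{Bound states}

\subsection{Matching of tails}

We shall cut solutions at the centres of their humps. Say that $\psi$ is \emph{centred at} $\xi$ if $\{p,\psi-\Phi_\xi\}(\xi)=0$. The Cauchy data of $\psi-\Phi_\xi$ at $\xi$ are then a multiple of those of $p$. From \eqref{U} and $Q''(0)=-1$,
\begin{equation}\label{pY}
\{p,Y_\xi\}(\xi)=\kappa^3w\,(1+o(1)).
\end{equation}
Hence Cauchy data centred at $\xi$ are determined by the single number
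\begin{equation}\label{Tdef}
T(\psi;\xi)=\frac1\Omega\Big[\{Y_\xi,\psi-\Phi_\xi\}(\xi)+\int_{\xi-\ell}^\xi Y_\xi r_\xi\,\d x\Big].
\end{equation}

\begin{lemma}\label{l:arc}
Let $s=\pm1$ and $\lambda=s\e^{-\kappa(\xi'-\xi)}$, with $|\lambda|\le\kappa^{-6}\rho$. There is exactly one solution
\[
\psi=\Phi_\xi+s\Phi_{\xi'}+f,\qquad \sup|f|\le\kappa^2,
\]
of \eqref{ode} on $[\xi,\xi']$ such that $\psi$ is centred at $\xi$ and $s\psi$ at $\xi'$. It has $f=\tO(\rho^{3/4})$ and
\begin{equation}\label{ends}
T(\psi;\xi)=\lambda/\Delta-\sin2\xi+\tO(\rho^{1/16}),\qquad T(s\psi;\xi')=\lambda/\Delta+\tO(\rho^{1/16}).
\end{equation}
Every derivative of these remainders in $(\xi,\xi')$ is also $\tO(\rho^{1/16})$. The same holds with $\lambda=0$ when $\xi=-\infty$ or $\xi'=+\infty$, the corresponding packet and condition being omitted. In that case $\psi$ decays at the infinite end. For fixed $\xi$, $T(\psi;\xi)$ is continuous in $\lambda$, including at $\lambda=0$.
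\end{lemma}

We call these solutions \emph{arcs}.

\begin{proof}
Put $\Psi=\Phi_\xi+s\Phi_{\xi'}$. We first show that the linear equation $f''+(\mu-V+3\sigma\Psi^2)f=y$, with $\{p,f\}$ prescribed at the ends, is uniquely solvable, and that
\begin{equation}\label{lin}
\|f\|_{C^1}\le C\kappa^{-2}\big(\sup|y|+|\{p,f\}(\xi)|+|\{p,f\}(\xi')|\big).
\end{equation}
Write $f=Ap+\kappa Bp_1$ and $f'=Ap'+\kappa B(p_1'+p)$, so that $\{p,f\}=\kappa wB$. With $F=f''+(\mu_0-V)f$, we have $A'=\kappa B-p_1F/w$ and $\kappa B'=pF/w$. Let $X=\kappa x$ and $\mathcal Q=Q(X-\kappa\xi)+sQ(X-\kappa\xi')$. Then
\[
A_X=B+\cdots,\qquad B_X=w^{-1}(Dp^2-3\sigma p^4\mathcal Q^2)A+\cdots,
\]
where the omitted terms are $O(\kappa)(|A|+|B|)+O(\kappa^{-2}|y|)$. Replace $B$ by $B-\kappa(c_1(x)+c_2(x)\mathcal Q^2)A$, with periodic $c_1,c_2$ chosen to remove the oscillating coefficients. By \eqref{norm}, the system becomes an $O(\kappa)$ perturbation of
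\[
A_X=B,\qquad B_X=(1-6\mathcal Q^2)A,
\]
with bounded forcing and with $B$ prescribed at the ends.

This problem has an inverse bounded in the supremum norm, uniformly over long intervals. Otherwise, normalize a sequence of counterexamples, translate to a point near the maximum, and pass to a limit. We obtain a nonzero bounded solution either of $A''=A$ on the line, or of $A''=(1-6Q^2)A$ on a half-line with $A'(0)=0$. The first is impossible. The second would be a multiple of $Q'$, but $Q''(0)\ne0$. Solvability follows from uniqueness on finite intervals, and from variation of constants on half-lines. A Neumann series now gives \eqref{lin}.

In the nonlinear problem, $\mathcal N(\Psi)$ and the boundary data of $f$ are $\tO(\rho^{3/4})$, by \eqref{decay}. The term $3\Psi f^2+f^3$ has Lipschitz constant $O(\kappa^3)$ for $|f|\le\kappa^2$. The contraction principle gives existence, uniqueness and the bound on $f$.

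By Gronwall's inequality, the bound \eqref{lin} extends to bounded holomorphic functions on the complex unit neighbourhood of the interval. Complex shifts of $\xi,\xi'$ of size at most $\kappa^3$ change the linear problem by $O(\kappa^3)$. The arc is therefore holomorphic in these shifts, with the same bounds. The estimates below hold for such shifts, and Cauchy's estimates then control the derivatives.

Let $v=\psi-\Phi_\xi$. Since $Y_\xi''+(\mu-V+3\sigma\Phi_\xi^2)Y_\xi=\partial_\xi r_\xi$,
\[
\{Y_\xi,v\}'=-Y_\xi r_\xi-\sigma Y_\xi(3\Phi_\xi v^2+v^3)-v\,\partial_\xi r_\xi .
\]
On $[\xi,\xi+\ell]$ we have $\Phi_\xi,Y_\xi=\tO(\e^{-\kappa(x-\xi)})$ and $v=\tO(\rho\,\e^{\kappa(x-\xi)}+\rho^{3/4})$. All terms on the right except the first are thus $\tO(\rho^{5/4})$. Near $x=\xi+\ell$, \eqref{tail} gives
\[
Y_\xi=\kappa^2\gamma\e^{\kappa\xi}\phi_-+\tO(\rho^{9/16}),\qquad v=s\kappa\gamma\e^{-\kappa\xi'}\phi_++\tO(\rho^{9/16}).
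\]
Integrating,
\[
\{Y_\xi,v\}(\xi)=\gamma^2\kappa^3w_\kappa\lambda+\int_\xi^{\xi+\ell}Y_\xi r_\xi\,\d x+\tO(\rho^{17/16}).
\]
The same calculation on $[\xi'-\ell,\xi']$ gives
\[
\{Y_{\xi'},s\psi-\Phi_{\xi'}\}(\xi')=\gamma^2\kappa^3w_\kappa\lambda-\int_{\xi'-\ell}^{\xi'}Y_{\xi'}r_{\xi'}\,\d x+\tO(\rho^{17/16}).
\]
Now \eqref{ends} follows from \eqref{force}, \eqref{Delta} and \eqref{Tdef}.

Far from its hump, a half-line arc stays $\tO(\rho^{3/4})$. It therefore decays exponentially, because the zero solution is hyperbolic with exponents $\pm\kappa$. As $\xi'\to\infty$, any local limit of finite arcs is the half-line arc, by uniqueness. This proves continuity at $\lambda=0$.
\end{proof}

\subsection{Classification}

A \emph{chain} is a finite sequence of positions $\xi_1<\dots<\xi_M$ with signs $s_j=\pm1$. Its \emph{tensions} are
\begin{equation}\label{tension}
T_j=s_js_{j+1}\,\Delta^{-1}\e^{-\kappa(\xi_{j+1}-\xi_j)}\quad(1\le j<M),\qquad T_0=T_M=0 .
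\end{equation}

\begin{theorem}\label{t:chain}
Suppose $\Theta\ne0$. There are $\kappa_0>0$ and $T_*\ge1$ such that, for $0<\kappa<\kappa_0$, the gap solitons of \eqref{ode} correspond one-to-one to the chains, of any length $M\ge1$, that satisfy $|T_j|\le T_*/\kappa$ and
\begin{equation}\label{chain}
T_j-T_{j-1}=\sin2\xi_j+R_j,\qquad j=1,\dots,M .
\end{equation}
Here $R_j$ depends only on the $j$th hump and its neighbours. It is smooth in their positions, and is bounded, with its first derivatives, by $\rho^{1/20}$. With $X_j=\kappa(x-\xi_j)$, the soliton is
\begin{equation}\label{profile}
\psi(x)=\kappa\sum_{j=1}^Ms_j\big[p(x)Q(X_j)+\kappa p_1(x)Q'(X_j)\big]+O(\kappa^{5/2}),
\end{equation}
uniformly in $x$ and $M$.
\end{theorem}

\begin{proof}
\emph{From chains to solitons.} On $[\xi_j,\xi_{j+1}]$ take $s_j$ times the arc with $s=s_js_{j+1}$, and add half-line arcs at the two ends. The pieces form a solution exactly when the two values of $T(s_j\psi;\xi_j)$ agree for every $j$. By \eqref{ends}, this is \eqref{chain}, and it defines $R_j$. Formula \eqref{profile} follows from \eqref{U}.

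\emph{Distinct chains give distinct solitons.} By \eqref{profile}, $\psi$ determines $M$ and the signs, and it determines each $\xi_j$ to within $O(\kappa^{1/2})$. For $|\eta-\xi_j|\le1$, the function $v=s_j\psi-\Phi_\eta$ is $O(\kappa^2)$ near $\eta$. There $\{p,v\}'=O(\kappa^2|v|+|r_\eta|)=O(\kappa^4)$. With \eqref{pY}, this gives
\begin{equation}\label{transv}
\frac{\d}{\d\eta}\Big(\{p,s_j\psi-\Phi_\eta\}(\eta)\Big)=-\kappa^3w\,(1+o(1)).
\end{equation}
So the centre $\xi_j$ is unique.

\emph{A barrier for the tensions.} Centred Cauchy data form a surface in $(x,\psi,\psi')$-space with coordinates $(\xi,T)$. Dividing by the symmetry $\psi(x)\mapsto\tau\psi(x-\pi)$ makes it a cylinder. For $2\le|T|\le T_*/\kappa$, the first relation in \eqref{ends} determines $s$ and $\xi'$ uniquely and smoothly. The arcs thus define a return map $(\xi,T)\mapsto(\xi',T')$.

Choose an integer $n$ with $\kappa|\Delta|^{-1}\e^{-\kappa n\pi}\in[T_*/3,T_*/2]$, and consider the two annuli
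\[
T=\pm|\Delta|^{-1}\e^{-\kappa(n\pi+I)},\qquad 0\le I\le3 .
\]
On each of them, up to errors $\tO(\rho^{1/16})$ in every derivative, the map is
\[
I'=I-\kappa^{-1}\ln\big(1+T^{-1}\sin2\xi\big),\qquad \xi'=\xi+I'\pmod\pi .
\]
For each fixed $m$, this is within $O(1/T_*)$ in $C^m$ of the twist map $(\xi,I)\mapsto(\xi+I,I)$.

Let $\mathcal H$ be the Hamiltonian of \eqref{ode}, and let $\vartheta=\psi'\d\psi-\mathcal H\,\d x$. This form is invariant under $\psi\mapsto-\psi$ and descends to the cylinder. The return map changes it by the differential of the action of the arc, which is single-valued. By the calculation in \eqref{transv}, the flow is transverse to the surface, so $\d\vartheta$ is an area form there. Every simple closed curve around an annulus therefore meets its image.

The twist theorem of Moser (1962) states that a map with this intersection property, sufficiently close to the above twist in $C^m$ for a certain fixed $m$, has an invariant curve that is a graph over $\xi$ in $1<I<2$. We fix $T_*$ large enough for it to apply, and then take $\kappa_0$ small. The map is injective on each annulus and moves $I$ by $O(1/T_*)$, so it preserves both sides of the invariant curve. Any arc changes $T$ by less than $2$, whereas a unit of $I$ is a change of order $T_*$ in $T$. Hence an arc that starts between the two invariant curves ends between them, where $|T|\le T_*/(2\kappa)$.

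\emph{Every soliton comes from a chain.} By the unstable-manifold theorem, a solution decaying as $x\to-\infty$ is determined by the limit $c$ of $\{\phi_-,\psi\}/w_\kappa$ at $-\infty$, and $c=0$ only for $\psi=0$. For the left half-line arc centred at $\xi$, this limit $c(\xi)$ is continuous and nonzero. Translation gives $c(\xi+\pi)=\e^{-\kappa\pi}c(\xi)$. So $\pm c(\xi)$ takes every nonzero value.

Any gap soliton therefore begins, up to sign, with a left half-line arc. At the end $\xi_1$ of this arc, $T$ is exponentially small. Suppose the soliton has been followed to a centre $\xi_j$, with data between the invariant curves. As $\lambda$ ranges over $|\lambda|\le\kappa^{-6}\rho$, the initial values of $T$ in \eqref{ends} cover an interval $|T|\le C^{-1}\kappa^{-2}$, by continuity. Some arc thus has the same Cauchy data as $s_j\psi$, and coincides with it. If $\lambda\ne0$, we reach a new centre between the invariant curves. If $\lambda=0$, the chain ends. It must end, since a solution with infinitely many humps does not decay.
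\end{proof}

\section{Solution branches}

\subsection{Admissible codes}

Write $\xi_j=\frac\pi2n_j+\delta_j$, with $n_j$ an integer and $-\frac\pi4\le\delta_j<\frac\pi4$. The $j$th hump is of on-site type if $n_j$ is even, and of off-site type if $n_j$ is odd. We call the sequence $(n_j,s_j)$ the \emph{code} of the soliton. For any code, let $t_j$ be the tensions \eqref{tension} at $\delta=0$, and put
\[
\Lambda=\max_j|t_j-t_{j-1}|,\qquad \Gamma=\max(1,\max_j|t_j|).
\]

\begin{theorem}\label{t:code}
Let $0<\kappa<\kappa_0$, with $\kappa_0$ small, and take a code of any length. If $\Lambda\le1-6\kappa\Gamma$, exactly one gap soliton has this code. If $\Lambda>1+4\kappa\Gamma$, none does.
\end{theorem}

\begin{proof}
Equations \eqref{chain} read $(-1)^{n_j}\sin2\delta_j=F_j(\delta)$, with $F_j=T_j-T_{j-1}-R_j$. On the cube $|\delta_j|\le\pi/4$ we have $|T_j-t_j|\le(\e^{\kappa\pi/2}-1)\Gamma$. Hence $F_j$ is within $4\kappa\Gamma$ of $t_j-t_{j-1}$, which proves the second statement.

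Under the first hypothesis, $\kappa\Gamma\le\frac16$, so $|T_j|\le1/\kappa$. Also $|F_j|\le1-2\kappa\Gamma$ and $\sum_i|\partial F_j/\partial\delta_i|\le5\kappa\Gamma$. The map $\delta_j\mapsto\frac12(-1)^{n_j}\arcsin F_j$ sends the cube into its interior. Its Lipschitz constant in the maximum norm is at most $\frac52\kappa\Gamma/\sqrt{2\kappa\Gamma}<1$.
\end{proof}

For $M=1$ we have $\Lambda=0$. Up to sign and lattice translation, there is thus one on-site and one off-site soliton. Longer codes have thresholds. Let $\Lambda_0(\kappa)$ denote $\Lambda$ with $\Delta$ replaced by $\Theta\kappa^{-4}\e^{-\pi/\kappa}$.

\begin{corollary}\label{c:thr}
For each $M\ge2$ there is $\kappa_1>0$ with the following property. Fix $\eta>0$, and take a code of length $M$ whose least spacing $S=\frac\pi2\min_j(n_{j+1}-n_j)$ is sufficiently large. Then $\Lambda_0=1$ has one root $\kappa_c$ in $(0,\kappa_1)$, and $\kappa_c\sim(\pi/S)^{1/2}$ as $S\to\infty$. The code is realized by exactly one soliton for $\kappa_c+\eta\kappa_c^2\le\kappa<\kappa_1$, and by none for $\kappa\le\kappa_c-\eta\kappa_c^2$.
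\end{corollary}

\begin{proof}
Since $t_0=t_M=0$, we have $\max|t_j|\le M\Lambda/2$. Hence
\[
\Lambda_0=|\Theta|^{-1}\kappa^4\e^{\pi/\kappa-\kappa S}\,\Xi(\kappa),\qquad 2/M\le\Xi\le2 .
\]
The function $\Xi$ is a maximum of moduli of sums of at most two terms $\pm\e^{-\kappa d}$ with $d\ge0$. So $|\Xi'|\le1/\kappa$ almost everywhere, and $(\ln\Lambda_0)'\le-2/\kappa^2$ on a suitable interval $(0,\kappa_1)$. This gives the root and its asymptotics.

For large $S$, \eqref{Delta} now gives $\Lambda\ge\e^\eta$ below $\kappa_c-\eta\kappa_c^2$, and $\Lambda\le\e^{-\eta}$ on $[\kappa_c+\eta\kappa_c^2,2\kappa_c]$. On $[2\kappa_c,\kappa_1)$ it gives $\Lambda\le2\e^{-1/\kappa_c}$. As $\Gamma\le\max(1,M\Lambda)$, Theorem~\ref{t:code} applies in each range.
\end{proof}

Replacing each $n_j$ by $n_j$ or $n_j+1$ gives $2^M$ codes. For fixed $M$, their values of $\Lambda_0$ agree to relative order $\kappa$, so their thresholds agree to $O(\kappa_c^3)$. For $M=2$ these are the three branches of Akylas {\it et al.}, the mixed-site branch being counted along with its mirror image.

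Their two bifurcation points can also be separated. Take $T_1>0$; for $T_1<0$, shift both humps by $\pi/2$. Put
\[
\xi_1=\tfrac\pi4-\tfrac12(y+z),\qquad \xi_2=\tfrac\pi4+(N+\tfrac12)\pi+\tfrac12(y-z),\qquad |y|+|z|<\tfrac\pi2,
\]
and let $W=|\Delta|^{-1}\e^{-\kappa(N+1/2)\pi}$. Up to errors $O(\rho^{1/20})$ in $C^1$, \eqref{chain} becomes
\[
\sin y\sin z=0,\qquad \cos y\cos z=W\e^{-\kappa y}.
\]
This system has two roots with $y=0$ when $W<1$. It has two roots with $z=0$ when
\[
W<W_f\equiv\e^{\kappa\arctan\kappa}(1+\kappa^2)^{-1/2}=1+\tfrac12\kappa^2+O(\kappa^4).
\]
The Jacobians at these roots are $-\sin^2z$ and $\sin y\,(\sin y-\kappa\cos y)$, respectively.

Suppose that $W\ge\frac12$ is at distance at least $\kappa^3$ from $1$ and $W_f$. The Jacobians are then bounded below in modulus by a power of $\kappa$. At any root of the exact system, $y$ or $z$ is $O(\rho^{1/40})$, and the second equation places the root exponentially close to one of those just listed. The inverse function theorem gives exactly one nearby. So the family has exactly four members for $\frac12\le W\le1-\kappa^3$, two for $1+\kappa^3\le W\le W_f-\kappa^3$, and none for $W\ge W_f+\kappa^3$.

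\subsection{Closest packing}

The lattice limits the net force on each hump, so tension can accumulate along a chain. Interior humps can therefore sit closer together than the humps of any two-hump state.

\begin{theorem}\label{t:pack}
Let $S_M$ be the infimum of the distances $\xi_{j+1}-\xi_j$ over all gap solitons with $M\ge2$ humps, and let $m=\min(\lfloor M/2\rfloor,1/\kappa)$. Uniformly in $M$,
\[
S_M=\frac1\kappa\ln\frac1{m|\Delta|}+O(m).
\]
In particular,
\[
S_2=\frac\pi{\kappa^2}-\frac4\kappa\ln\frac1\kappa+O\Big(\frac1\kappa\Big),\qquad
\inf_MS_M=\frac\pi{\kappa^2}-\frac5\kappa\ln\frac1\kappa+O\Big(\frac1\kappa\Big).
\]
\end{theorem}

\begin{proof}
Summing \eqref{chain} from the nearer end gives $|T_j|\le\lfloor M/2\rfloor(1+\rho^{1/20})$. Together with $|T_j|\le T_*/\kappa$, this gives the lower bound.

For the upper bound, put $m'=\min(m,1/(16\kappa))$. Choose the signs and the integers $n_{j+1}-n_j$ so that
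\[
\e^{-\kappa\pi/2}\le\frac{t_j}{(1-8\kappa m')\min(j,M-j,m')}\le1\qquad(1\le j<M).
\]
Then $\Gamma\le m'$ and $\Lambda\le1-6\kappa m'$, so the code is realized by Theorem~\ref{t:code}. Its largest tension is at least $m'\e^{-C\kappa m'}$. Finally, $\ln(m/m')=O(\kappa m)$.
\end{proof}

\begin{corollary}\label{c:end}
Let $(\mu_t,\psi_t)$, $0\le t<1$, be a curve of gap solitons that is continuous in $\mathbb R\times L^\infty$, with $\mu_t\to\mu_0$ as $t\to1$. Then, for all $t$ near $1$, $\psi_t$ is the on-site or the off-site single-hump soliton.
\end{corollary}

\begin{proof}
Eventually $\kappa<\kappa_0$. By \eqref{profile}, $M$ and the signs are then constant along the curve, and each $\xi_j$ can jump by at most $O(\kappa^{1/2})$. Suppose $M\ge2$. The sign of $T_1$ is fixed, and \eqref{chain} gives $\sgn(T_1)\sin2\xi_1>-\frac12$. This confines $\xi_1$ to a union of bounded intervals separated by gaps of length $\pi/3$, so it stays in one of them. The same holds for $\xi_M$. Thus $\xi_M-\xi_1$ is bounded as $\kappa\to0$, contradicting Theorem~\ref{t:pack}.
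\end{proof}

\section{Concluding remarks}

Near a band edge with $\sigma D>0$ and $\Theta\ne0$, every gap soliton is an equilibrium of the chain \eqref{chain}. For two humps this proves the matching condition \eqref{ahy} and the law $\kappa_c\sim N^{-1/2}$ of Akylas {\it et al.} (2012). For any number of humps it gives the existence thresholds and the closest packing. No smallness of the solution was assumed, so the conclusions also cover truncated Bloch waves: a branch of any shape can reach the edge only by becoming one of the two fundamental solitons.

The hypothesis $\Theta\ne0$ holds at the lowest edge for every depth, which includes the focusing example $V_0=6$ of Akylas {\it et al.} At higher edges we have not shown that the exceptional set of depths is empty. When the tensions are of order $1/\kappa$, equations \eqref{chain} remain valid, but the simple test of Theorem~\ref{t:code} may be inconclusive. We have not treated the exponentially small differences in power between branches, or the stability of the bound states.

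\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Akylas, T. R., Hwang, G. \& Yang, J. 2012 From non-local gap solitary waves to bound states in periodic media. {\it Proc. R. Soc. A} {\bf468}, 116--135 (arXiv:1109.0647).

Alama, S. \& Li, Y. Y. 1992 On `multibump' bound states for certain semilinear elliptic equations. {\it Indiana Univ. Math. J.} {\bf41}, 983--1026.

Alfimov, G. L. \& Avramenko, A. I. 2013 Coding of nonlinear states for the Gross--Pitaevskii equation with periodic potential. {\it Physica D} {\bf254}, 29--45.

Alfimov, G. L., Kizin, P. P. \& Zezyulin, D. A. 2017 Gap solitons for the repulsive Gross--Pitaevskii equation with periodic potential: coding and method for computation. {\it Discrete Contin. Dyn. Syst. B} {\bf22} (arXiv:1609.00657).

Baldom\'a, I., Fontich, E., Guardia, M. \& Seara, T. M. 2012 Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results. {\it J. Differ. Equ.} {\bf253}, 3304--3439.

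Coti Zelati, V. \& Rabinowitz, P. H. 1991 Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials. {\it J. Am. Math. Soc.} {\bf4}, 693--727.

Gelfreich, V. \& Sauzin, D. 2001 Borel summation and splitting of separatrices for the H\'enon map. {\it Ann. Inst. Fourier} {\bf51}, 513--567.

Gerdjikov, V. S., Baizakov, B. B. \& Salerno, M. 2005 Modeling adiabatic $N$-soliton interactions and perturbations. {\it Theor. Math. Phys.} {\bf144}, 1138--1146.

Hwang, G., Akylas, T. R. \& Yang, J. 2011 Gap solitons and their linear stability in one-dimensional periodic media. {\it Physica D} {\bf240}, 1055--1068.

Hwang, G., Akylas, T. R. \& Yang, J. 2012 Solitary waves and their linear stability in nonlinear lattices. {\it Stud. Appl. Math.} {\bf128}, 275--298.

Jenkinson, M. \& Weinstein, M. I. 2016 Onsite and offsite bound states of the discrete nonlinear Schr\"odinger equation and the Peierls--Nabarro barrier. {\it Nonlinearity} {\bf29}, 27--86.

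Lazutkin, V. F. 1990 The width of the instability zone around separatrices of a standard mapping. {\it Dokl. Akad. Nauk SSSR} {\bf313}, 268--272.

Lin, X.-B. 1990 Using Melnikov's method to solve Silnikov's problems. {\it Proc. R. Soc. Edinb. A} {\bf116}, 295--325.

Magnus, W. \& Winkler, S. 1966 {\it Hill's equation}. Interscience.

Meixner, J. \& Sch\"afke, F. W. 1954 {\it Mathieusche Funktionen und Sph\"aroidfunktionen}. Springer.

Moser, J. 1962 On invariant curves of area-preserving mappings of an annulus. {\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, 1--20.

Pelinovsky, D. E. 2011 {\it Localization in periodic potentials}. Cambridge University Press.

Pelinovsky, D. E., Sukhorukov, A. A. \& Kivshar, Y. S. 2004 Bifurcations and stability of gap solitons in periodic potentials. {\it Phys. Rev. E} {\bf70}, 036618.

Treschev, D. 1998 Width of stochastic layers in near-integrable two-dimensional symplectic maps. {\it Physica D} {\bf116}, 21--43.

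Wang, J., Yang, J., Alexander, T. J. \& Kivshar, Y. S. 2009 Truncated-Bloch-wave solitons in optical lattices. {\it Phys. Rev. A} {\bf79}, 043610.

Yang, J. 2010 {\it Nonlinear waves in integrable and nonintegrable systems}. SIAM.

Yang, T.-S. \& Akylas, T. R. 1997 On asymmetric gravity--capillary solitary waves. {\it J. Fluid Mech.} {\bf330}, 215--232.

\endgroup
\end{document}
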